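\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\up}{^{\uparrow}}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}[section]

\title{Minor-closed classes of unlabelled trees without a local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a minor-closed class whose random unlabelled trees look locally like a path for some sizes and like a star for others. This disproves the unlabelled case of two conjectures of Georgakopoulos and Wagner.
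\end{abstract}

\section{Introduction}

A sequence of random rooted graphs converges locally if every ball of fixed radius around the root converges in distribution \cite{BS}. For uniformly random graphs from structured classes, such convergence has been the rule.

The case of labelled trees goes back to Grimmett \cite{Gri}. Georgakopoulos and Wagner \cite{GW} and Stufler \cite{StuEnr,StuTree,StuBlock} obtained local limits for unlabelled trees, and more generally for subcritical classes, both labelled and unlabelled. Stufler \cite{StuPlanar} also found the local limit of labelled planar graphs.

In a general minor-closed class, the root may be adjacent to a vertex whose degree tends to infinity. To deal with this, Georgakopoulos and Wagner introduced a pseudometric $d$ that makes the space of countable rooted graphs compact; we describe it in the next section. They conjectured that no other obstacle to convergence exists.

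\begin{conjecture}[{\cite[Conjectures 5.1 and 5.2]{GW}}]\label{conj}
Let $S$ be a finite set of finite connected graphs. In both the labelled and the unlabelled setting, each of the following converges weakly with respect to $d$ as $n\to\infty$:
\begin{enumerate}
\item[(a)] a uniformly random rooted connected graph with $n$ vertices and no minor in $S$;
\item[(b)] a uniformly random connected graph with $n$ vertices and no minor in $S$, rooted at a uniformly random vertex.
\end{enumerate}
\end{conjecture}

The two models agree for labelled graphs. For unlabelled graphs they differ, because in (a) a whole orbit of vertices gives just one rooted graph.

We show that both (a) and (b) are false for unlabelled graphs, even when all the graphs involved are trees. The failure is as strong as possible: the probability that the root has degree two has upper limit $1$ and lower limit $0$. Section~\ref{sec:disc} treats graphs that need not be connected, and Section~\ref{sec:ext} shows that every minor-closed class of subexponential growth is contained in a counterexample.

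Informally, our class is the union of two families of trees. Most vertices lie on long pendant paths in the first family, and in large pendant stars in the second. Paths and stars are equally numerous, and this allows us to match the two families so closely that each of them outgrows the other infinitely often.

The closest negative result that we know of is due to Atserias, Kreutzer and Noy \cite{AKN}. They showed that the probability of a monadic second-order property need not converge for labelled graphs on a fixed surface other than the sphere. That result concerns global properties and does not bear on local limits. Classes of forests of subexponential growth, which are the kind we use, were studied by Bell, Burris and Yeats \cite{BBY} in connection with zero-one laws.

Our argument depends on the symmetry terms in P\'olya's multiset formula, which have no labelled counterpart. It does not decide the labelled case of Conjecture~\ref{conj}.

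\section{Local convergence}

Consider the connected induced subgraphs of a rooted graph that contain the root, up to rooted isomorphism. Two rooted graphs are close with respect to $d$ if they have the same such subgraphs on at most $r$ vertices, for a large $r$. We need only one consequence of this definition. The root has degree at least $j$ if and only if it has degree $j$ in such a subgraph on $j+1$ vertices. So the event that the root has degree two is both open and closed. Weak convergence with respect to $d$, just like ordinary local convergence, therefore forces its probability to converge.

\begin{definition}
Let $r\ge3$. A vertex $v$ is \emph{$r$-path-like} if every vertex within distance $r$ of $v$ has degree two. It is \emph{$r$-star-like} if it is adjacent to at least $r$ leaves, or if it is a leaf whose neighbour is adjacent to at least $r$ leaves.
\end{definition}

\begin{theorem}\label{thm:main}
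There is a finite set $S$, consisting of $K_3$ and trees, with the following property. In each of the unlabelled models (a) and (b) there are two increasing sequences of values of $n$ such that, for every $r\geq3$, the root is $r$-path-like with probability tending to $1$ along the first sequence, and $r$-star-like with probability tending to $1$ along the second. In particular,
$$\limsup_{n\to\infty}\mathbb{P}(\text{the root has degree }2)=1,\qquad \liminf_{n\to\infty}\mathbb{P}(\text{the root has degree }2)=0.$$
\end{theorem}

Along the first sequence the local limit is the two-way infinite path. Along the second, in model (b), almost all vertices are leaves.

The proof has four steps. We first find a polynomial in the partition function and its dilates that vanishes to infinite order at $z=1$. From it we obtain a series $\Lambda$ that changes sign infinitely often as $z\to1^-$. Next we build two contraction-closed families of trees whose generating functions have ratio exactly $e^{\Lambda}$. Finally, one more multiset operation turns the small oscillation of this ratio into an oscillation between $0$ and $\infty$.

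\section{Proofs}

From now on all graphs are unlabelled. The \emph{size} $|T|$ of a rooted tree is its number of non-root vertices, and $X(z)=\sum_{T\in\X}z^{|T|}$ is the generating function of a family $\X$. We write
$$X^\bullet(z)=zX'(z),\qquad \Exp(X)(z)=\exp\Big(\sum_{j\ge1}\frac{X(z^j)}{j}\Big),\qquad P(z)=\prod_{n\ge1}\frac1{1-z^n}.$$
Throughout, $z=e^{-t}$ with $t>0$, and asymptotic notation refers to $t\to0$. We have $z/(1-z)^2\le P(z)\le e^{\pi^2/(6t)}$. If $X$ has nonnegative coefficients and $X(0)=0$, then comparing terms gives
\begin{equation}\label{eq:easy}
\sum_{j\ge l}X(z^j)\le\frac{X(z^l)}{1-z}\quad(l\ge1),\qquad X^\bullet(z)\le\frac2t\,X(\sqrt z).
\end{equation}

A rooted tree is \emph{planted} if its root has degree one. Every rooted tree arises from a unique multiset of planted trees, its \emph{branches}, by identifying their roots. For a rooted tree $T$, let $T\up$ be the planted tree obtained by joining a new root to the old one. For a family $\X$ of planted trees, let $\W(\X)$ consist of the rooted trees with all branches in $\X$, including the single vertex, and put
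$$\X^+=\{T\up:T\in\W(\X)\}.$$
These two families have generating functions $\Exp(X)$ and $z\Exp(X)$ \cite[Section I.2]{FS}. We call $\X$ \emph{closed} if contracting an edge in a member of $\X$ always gives a member of $\W(\X)$. The structural facts that we need come first.

\begin{prop}\label{prop:closed}
Let $\X$ and $\Y$ be closed families. Then $\W(\X)$ is closed under contraction, and $\X^+$ is a closed family containing $\X$. Moreover, the unrooted trees underlying the members of $\W(\X)\cup\W(\Y)$ are exactly the connected graphs with no minor in $S$, for some finite set $S$ consisting of $K_3$ and trees.
\end{prop}

\begin{proof}
A contraction affects only one branch, which gives the first claim. If $T\up\in\X$, contracting the root edge shows that $T\in\W(\X)$, so $\X\subseteq\X^+$. Now let $T\in\W(\X)$. Contracting the root edge of $T\up$ gives $T\in\W(\X^+)$, and contracting any other edge gives a member of $\X^+$. Hence $\X^+$ is closed.

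Every connected minor of a tree can be obtained by contractions alone, so our set of unrooted trees is closed under taking connected minors. Let $S$ consist of $K_3$ and the minor-minimal trees outside this set. It is finite by Kruskal's theorem \cite{Kru}.
\end{proof}

We turn to the analytic part. Call a power series $E$ \emph{flat} if it converges in the unit disc, and the function $t\mapsto E(e^{-t})$ and all its derivatives are $O(t^l)$ for every $l$.

\begin{lemma}\label{lem:flat}
The ring $\mathbb{Z}[q,P(q),P(q^2),P(q^4),P(q^8)]$ contains a nonzero flat series $\Phi(q)$.
\end{lemma}

\begin{proof}
Put $q=e^{-t}$ and $\eta(t)=q^{1/24}/P(q)$, and abbreviate $a=\eta(t)$, $b=\eta(2t)$, $c=\eta(4t)$. We use the transformation law of Dedekind's function \cite[Theorem 3.1]{Apo} and the product form of Jacobi's identity $\vartheta_3^4=\vartheta_4^4+\vartheta_2^4$ \cite[Chapter XXI]{WW}:
$$\eta(t)=\sqrt{2\pi/t}\;\eta(4\pi^2/t),\qquad b^{24}=a^{16}c^8+16a^8c^{16}.$$
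Let $h(t)=a^{16}b^{-24}c^{-16}$. Dividing Jacobi's identity by $b^{24}c^{24}$ and by $a^8b^{24}c^{16}$ gives
$$h(t)=c^{-24}-16a^8b^{-24}c^{-8},\qquad a^8b^{-24}c^{-8}=a^{-8}c^{-16}-16b^{-24}.$$
Therefore
\begin{equation}\label{eq:h}
h(t)=q^{-4}P(q^4)^{24}-16q^{-3}P(q)^8P(q^4)^{16}+256q^{-2}P(q^2)^{24}.
\end{equation}
On the other hand, with $y=e^{-\pi^2/t}$ the transformation law reads
$$a=\sqrt{\frac{2\pi}t}\,\frac{y^{1/6}}{P(y^4)},\qquad b=\sqrt{\frac{\pi}t}\,\frac{y^{1/12}}{P(y^2)},\qquad c=\sqrt{\frac{\pi}{2t}}\,\frac{y^{1/24}}{P(y)}.$$
The powers of $y$ cancel in $h$, and we get $h(t)=2^{16}(t/\pi)^{12}\Psi(y)$, where $\Psi(y)=P(y)^{16}P(y^2)^{24}P(y^4)^{-16}$ is analytic at $0$. Define
$$\Phi(q)=q^8\big(h(2t)-2^{12}h(t)\big)=2^{28}e^{-8t}(t/\pi)^{12}\big(\Psi(\sqrt y)-\Psi(y)\big).$$
By \eqref{eq:h}, this series lies in the required ring and has constant term $1$. The last factor is a convergent power series in $e^{-\pi^2/(2t)}$ without constant term, so $\Phi$ is flat.
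\end{proof}

The sum in the next lemma is reminiscent of the oscillating series $\sum_j j^{-1}\sin(x/j)$ of Hardy and Littlewood \cite{HL}. We treat it with the usual Mellin transform of a harmonic sum \cite{FGD}, followed by the classical uniqueness argument for the moment problem.

\begin{lemma}\label{lem:osc}
Let $E$ be a nonzero flat series with real coefficients and $E(0)=0$, and let
$$\Lambda(t)=\sum_{j\ge1}\frac{E(z^j)-E(z^{2j})}{j}.$$
There are arbitrarily small $t$ with $\Lambda(t)>e^{-1/t}$, and arbitrarily small $t$ with $\Lambda(t)<-e^{-1/t}$.
\end{lemma}

\begin{proof}
Put $g(x)=E(e^{-x})/x$ for $x>0$, and $g(x)=0$ for $x\le0$. This is a Schwartz function, so Poisson summation gives
$$\sum_{j\ge1}\frac{E(z^j)}j=t\sum_{j\in\mathbb{Z}}g(jt)=\int_0^\infty g(x)\,dx+O(t^l)$$
for every $l$. Subtracting the same formula at $2t$, we find that $\Lambda(t)=O(t^l)$ for every $l$. Also, $\Lambda$ decays exponentially as $t\to\infty$. Hence both integrals in the identity
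$$\int_0^\infty\Lambda(t)t^{s-1}\,dt=(1-2^{-s})\,\zeta(s+1)\int_0^\infty E(e^{-t})t^{s-1}\,dt$$
are entire functions of $s$. The identity holds for $\operatorname{Re}s>0$ by termwise integration, and extends by analytic continuation. Take $s=-2k-1$ and put $\lambda(x)=\Lambda(1/x)$. Since $\zeta(-2k)=0$, we obtain
\begin{equation}\label{eq:moments}
\int_0^\infty\lambda(x)x^{2k}\,dx=0\qquad(k\ge1).
\end{equation}

Suppose that the first assertion fails. As $\lambda$ is bounded, there is then a constant $C>0$ with $\lambda(x)\le Ce^{-x}$ for all $x>0$. By \eqref{eq:moments},
$$\int_0^\infty|\lambda(x)|x^{2k}\,dx=2\int_0^\infty\max(\lambda(x),0)\,x^{2k}\,dx\le2C(2k)!\qquad(k\ge1).$$
It follows that the even function $f(x)=x^2\lambda(|x|)$ satisfies
$$\int_{\mathbb{R}}|f(x)|\cosh(x/2)\,dx\le4C\sum_{k\ge0}\frac{(2k+2)!}{4^k(2k)!}<\infty.$$
So its Fourier transform is analytic in a strip around the real axis. All moments of $f$ vanish, hence so does the Fourier transform, and $\Lambda=0$. This is impossible: as a power series in $z$, $\Lambda$ has the same lowest term as $E$. For the second assertion, replace $E$ by $-E$.
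\end{proof}

Next we set up the two families. Let $\A_1$ consist of the paths with at least one edge, rooted at an end. Let $\A_2$ consist of the stars with at least one edge, rooted at a leaf. We call the members of $\A_i$ \emph{atoms}. Both families are closed, and have one member of each positive size. The members of $\B_i=\W(\A_i)$ are called \emph{bushes}. They correspond to integer partitions, so they have generating function $P$. The single vertex is the \emph{empty} bush.

Fix $i\in\{1,2\}$. For a non-root vertex $v$ of a rooted tree $T$, let $T_v$ be the planted tree formed by $v$, its descendants and the edge to its parent. We call $v$ \emph{$i$-heavy} if $T_v\notin\A_i$, and \emph{light} otherwise. Descendants of light vertices are light. So if a planted tree is not an atom, its heavy vertices form a subtree, the \emph{core}, whose \emph{top} vertex is the child of the root.

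The tree is recovered from its core by attaching a bush $\beta$ at each core vertex. The only restriction is that $\beta\up\notin\A_i$ at the vertices of the core that have no children in the core; we call these the \emph{tips}. For $i=1$ this excludes the partitions with at most one part, and for $i=2$ it excludes the partitions with all parts equal to $1$. Conjugation of partitions exchanges these two conditions. Consequently,
\begin{equation}\label{eq:same}
\text{the number of planted trees with given size and given core does not depend on $i$.}
\end{equation}
In both cases the bushes allowed at a tip have generating function $P(z)-1/(1-z)$. There is a unique smallest one, and it has size two.

\begin{lemma}\label{lem:realise}
There are integers $m\ge1$, $N\ge3$ and closed families $\X_1,\X_2$ such that
$$X_1(z)-X_2(z)=E(z)-E(z^2),\qquad\text{where }E(z)=z^m\Phi(z^2).$$
The family $\X_i$ contains all planted trees with fewer than $N$ $i$-heavy vertices. Its other members have exactly $N$ such vertices, and have the empty bush at the top vertex.
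\end{lemma}

\begin{proof}
Let $H_k(z)$ be the generating function for multisets of $k$ bushes. Newton's identity $kH_k=\sum_{j=1}^kP(z^j)H_{k-j}$ shows by induction that $P(z^k)$ is a polynomial in $H_1,\dots,H_k$ with integer coefficients. By Lemma~\ref{lem:flat}, and repeating terms as often as needed, we can write
\begin{equation}\label{eq:terms}
z^m\Phi(z^2)-z^{2m}\Phi(z^4)=\sum_{s=1}^{J}\varepsilon_s\,z^{\delta_sm+2a_s}\,\Pi_s .
\end{equation}
Here $\varepsilon_s=\pm1$, $\delta_s\in\{1,2\}$, $a_s\ge0$, each $\Pi_s$ is a product of series $H_k$, and none of these data depends on $m$. Choose $L\geq1$ larger than the number of factors in every $\Pi_s$.

For each $s$ we construct a core $Q_s$. It consists of a top vertex and a number of paths hanging from it, called \emph{legs}; the length of a leg is its number of vertices. If $\Pi_s=H_{k_1}\cdots H_{k_p}$, we take
\begin{itemize}
\item $k_j$ legs of length $j+1$ for $j=1,\dots,p$, whose uppermost vertices we call \emph{ports};
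\item $u_s$ legs of length $1$;
\item one leg of length $L+s$ and one of length $y_s$.
\end{itemize}
Let $\kappa_s=k_1+\dots+k_p$ and $\kappa=\max_s\kappa_s+2$. Take $m$ even and large, and put
$$N=m-2\kappa,\qquad u_s=(\delta_s-1)\frac m2+a_s+\kappa-\kappa_s-2\ge0.$$
Choose $y_s$ so that $Q_s$ has $N$ vertices. Since $y_s$ is at least $m/2$ minus a constant, we have $y_s>L+J$ for large $m$. Then $L+s$ is the smallest length of a leg of $Q_s$ that exceeds $L$, so the cores $Q_s$ are pairwise non-isomorphic.

Let $\F_{i,s}$ consist of the planted trees with core $Q_s$ that have an arbitrary bush at each port, the smallest allowed bush at each tip, and the empty bush elsewhere. There are $\kappa_s+u_s+2$ tips, and the automorphisms of $Q_s$ are the permutations of legs of equal length. So the generating function of $\F_{i,s}$ is
$$z^{N+2(\kappa_s+u_s+2)}\,\Pi_s=z^{\delta_sm+2a_s}\,\Pi_s .$$
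Let $\K_i$ be the family of planted trees with fewer than $N$ $i$-heavy vertices, and define
$$\X_1=\K_1\cup\bigcup_{s:\,\varepsilon_s=1}\F_{1,s},\qquad\X_2=\K_2\cup\bigcup_{s:\,\varepsilon_s=-1}\F_{2,s}.$$
These unions are disjoint, and $K_1(z)=K_2(z)$ by \eqref{eq:same}. Hence $X_1-X_2$ equals \eqref{eq:terms}.

It remains to check that $\X_i$ is closed. Let $T'$ arise from $T\in\X_i$ by contracting a vertex $v$ into its parent. For any other non-root vertex $x$, the tree $T_x$ is either unchanged or contracted along an edge other than its root edge. So light vertices stay light. If $T'$ has fewer than $N$ heavy vertices, all its branches lie in $\K_i$, and we are done. Otherwise $T\in\F_{i,s}$ for some $s$, the vertex $v$ is light, and the core is unchanged. Thus the contraction takes place inside a bush. This bush is not at a tip, since it would shrink to size one and the tip would become light. So it is at a port, and $T'\in\F_{i,s}$.
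\end{proof}

We fix these families, and the function $\Lambda$ that Lemma~\ref{lem:osc} associates with the flat series $E(z)=z^m\Phi(z^2)$. Call $t$ \emph{favourable to $1$} if $\Lambda(t)>e^{-1/t}$, and \emph{favourable to $2$} if $\Lambda(t)<-e^{-1/t}$. Both kinds of values accumulate at $0$. Put
$$\X_{i,0}=\X_i,\qquad\X_{i,k+1}=\X_{i,k}^+.$$
By Proposition~\ref{prop:closed}, these families are closed and increase with $k$. Their generating functions converge in the unit disc, since $X_i(z)=O(P(z)^{N-1})$ and $\Exp$ preserves this convergence. By construction,
\begin{equation}\label{eq:ratio}
X_{1,1}(z)/X_{2,1}(z)=e^{\Lambda(t)}.
\end{equation}
This ratio tends to $1$. One level higher, the situation is very different.

\begin{lemma}\label{lem:amplify}
Let $k\ge1$. If $t\to0$ through values favourable to $i$, then $X^\bullet_{3-i,k+1}(z)=o\big(X_{i,k+1}(z)\big)$.
\end{lemma}

\begin{proof}
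We begin with estimates that hold for both $i$, for each fixed $k\ge1$ and for all small $t$. The family $\X_{i,k-1}$ contains $\A_i^+$, which has at least $n$ members of size $n+1$. Hence
$$\log\frac{X_{i,k}(z)}{X_{i,k}(z^2)}\ge X_{i,k-1}(z)-X_{i,k-1}(z^2)\ge\sum_{n\ge1}n(z^{n+1}-z^{2n+2})\sim\frac3{4t^2},$$
and so
\begin{equation}\label{eq:growth}
X_{i,k}(z^2)\le e^{-1/(2t^2)}X_{i,k}(z),\qquad X_{i,k}(z)\ge e^{1/(2t^2)},\qquad X_{i,k+1}(z)\ge ze^{X_{i,k}(z)}.
\end{equation}
Logarithmic differentiation and \eqref{eq:easy} give
$$\frac{X_{i,k}^\bullet(z)}{X_{i,k}(z)}=1+\sum_{j\ge1}X^\bullet_{i,k-1}(z^j)\le1+\frac{X^\bullet_{i,k-1}(z)}{1-z}.$$
For $k=1$ the right side is $e^{O(1/t)}$, by \eqref{eq:easy} and $X_i=O(P^{N-1})$. So it is at most $X_{i,1}(z)$. By induction, the bound $X^\bullet_{i,k}/X_{i,k}\le X_{i,k}$ holds for every $k\ge1$, because it implies
\begin{equation}\label{eq:deriv}
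X^\bullet_{i,k+1}(z)/X_{i,k+1}(z)\le X_{i,k}(z)^3\le X_{i,k+1}(z).
\end{equation}

Now let $t$ be favourable to $i$, and write $Y_k=X_{i,k}(z)$ and $Z_k=X_{3-i,k}(z)$. We claim that
\begin{equation}\label{eq:gap}
Y_k-Z_k\ge\tfrac12e^{-1/t}\,Y_k
\end{equation}
for each fixed $k\ge1$ and small $t$. For $k=1$ this follows from \eqref{eq:ratio}. If it holds for $k$, then $Z_k\le Y_k$, and \eqref{eq:easy} and \eqref{eq:growth} yield
$$\log\frac{Y_{k+1}}{Z_{k+1}}\ge Y_k-Z_k-\frac{X_{3-i,k}(z^2)}{1-z}\ge Y_k\Big(\frac{e^{-1/t}}2-\frac{e^{-1/(2t^2)}}{1-z}\Big)\ge\sqrt{Y_k}.$$
This proves \eqref{eq:gap} for $k+1$. Together with \eqref{eq:deriv}, it also gives
$$X^\bullet_{3-i,k+1}(z)\le Z_{k+1}Z_k^3\le Y_{k+1}\,e^{-\sqrt{Y_k}}\,Y_k^3=o(Y_{k+1}).\qedhere$$
\end{proof}

We still have to describe a typical vertex in each family. Fix $i$ and $r\ge3$. For $i=1$, a vertex of a rooted tree is \emph{good} if all vertices within distance $r$ of it are non-root vertices of degree two. For $i=2$, the \emph{good} vertices are the non-root vertices with at least $r$ children that are leaves, together with these children. In the underlying unrooted tree, good vertices are $r$-path-like or $r$-star-like, respectively. A non-root vertex is good if and only if it is good in its branch, and it stays good when the tree is attached to another tree at its root.

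To treat models (a) and (b) together, we allow two ways of counting. Let $\mu(T)$ be either the number of non-root vertices of $T$, or the number of their orbits under root-preserving automorphisms. Let $\nu(T)$ count in the same way those that are not good. For a family $\Y$, write
$$Y^\mu(z)=\sum_{T\in\Y}\mu(T)z^{|T|},\qquad Y^\nu(z)=\sum_{T\in\Y}\nu(T)z^{|T|}.$$

\begin{lemma}\label{lem:typical}
For each $k\ge0$ and both ways of counting, the family $\V=\W(\X_{i,k})$ satisfies $V^\nu(z)+V(z)=o(V^\mu(z))$.
\end{lemma}

\begin{proof}
Call a family $\Y\supseteq\A_i$ of planted trees \emph{thin} if $Y^\nu=o(Y^\mu)$. We first show that for thin $\Y$, the family $\W=\W(\Y)$ satisfies
\begin{equation}\label{eq:thin}
W^\nu+W=o(W^\mu).
\end{equation}
When orbits are counted, each isomorphism type of branch contributes once. So $W^\mu=WY^\mu$ and $W^\nu=WY^\nu$, and \eqref{eq:thin} follows as $Y^\mu\to\infty$. When vertices are counted,
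$$W^\mu=W\sum_{j\ge1}Y^\mu(z^j),\qquad W^\nu=W\sum_{j\ge1}Y^\nu(z^j).$$
Given $\epsilon>0$, there is a constant $C$ with $Y^\nu(x)\le\epsilon Y^\mu(x)+Cx$ for all $x\in(0,1)$. Therefore $W^\nu\le\epsilon W^\mu+CW/(1-z)$. The atoms alone give $W^\mu\ge Wz/(1-z)^2$, and \eqref{eq:thin} follows again.

Since $\mu(T\up)=\mu(T)+1$ and $\nu(T\up)\le\nu(T)+1$, we see from \eqref{eq:thin} that $\Y^+$ is thin whenever $\Y$ is. It is thus enough to prove that $\X_i$ is thin.

A path of size $n$ in $\A_1$ has $\mu=n$ and $\nu\le2r+1$. A star in $\A_2$ has $\mu\ge1$, and it has $\nu=0$ once its size exceeds $r$. So $\A_i$ is thin, $A_i^\nu=O(1/(1-z))$, and \eqref{eq:thin} gives $B_i^\nu+P=o(B_i^\mu)$ for the bushes.

A member of $\X_i$ that is not an atom has one of finitely many cores. Its bushes are empty outside a set of at most $N-1$ core vertices that is determined by the core. Its value of $\nu$ is at most $N$ plus the sum of $\nu$ over its bushes. Summing over all assignments of bushes, we get
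$$X_i^\nu=O\big(P^{N-1}+P^{N-2}B_i^\nu\big)=o\big(P^{N-2}B_i^\mu\big).$$
For a lower bound on $X_i^\mu$, consider the trees whose core is a path with $N-1$ vertices and top vertex at one end. Their automorphisms fix the core pointwise. Counting only the contribution of the top bush, we obtain
$$X_i^\mu\ge z^{N-1}B_i^\mu P^{N-3}\Big(P-\frac1{1-z}\Big)\sim P^{N-2}B_i^\mu .$$
Hence $\X_i$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $k\ge1$, and let $\T_k$ be the set of unrooted trees underlying the members of $\W(\X_{1,k})\cup\W(\X_{2,k})$. By Proposition~\ref{prop:closed}, $\T_k$ is the set of connected graphs with no minor in a finite set $S$ of the required form.

Fix $i$ and $r\geq3$. For $G\in\T_k$, let $\mu(G)$ be the number of orbits of vertices in model (a), and the number of vertices in model (b). Let $\nu(G)$ count in the same way those that are not $r$-path-like (if $i=1$) or not $r$-star-like (if $i=2$). Let $c^\mu_n$ and $c^\nu_n$ be the sums of these quantities over the $n$-vertex trees in $\T_k$, with generating functions $C^\mu$ and $C^\nu$. The probability that the root is not of the required kind is exactly $c_n^\nu/c_n^\mu$.

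Write $\V=\W(\X_{i,k})$. Every tree in $\T_k$ can be rooted so as to lie in $\V$ or in $\W(\X_{3-i,k})$. Counting all vertices in the second case, we find
\begin{equation}\label{eq:upper}
C^\nu(z)\le z\big(V^\nu(z)+V(z)\big)+X^\bullet_{3-i,k+1}(z).
\end{equation}

For a lower bound on $C^\mu$, we need many trees in which the root can be recognised. In a member of $\X_{i,k}$, a path starting at the root contains at most $N+k$ heavy vertices. Applying $R\mapsto R\up$ repeatedly to a member that is not an atom must therefore lead out of the family. So there is an $R\in\X_{i,k}$ with $R\up\notin\X_{i,k}$.

Given $T\in\V$, add two copies of $R$ as further branches, obtaining $T^*\in\V$. If we root $T^*$ at any other vertex, one of these copies hangs below a non-root vertex, and the tree can be contracted to $R\up$. As $\V$ is closed under contraction, the re-rooted tree is not in $\V$. Hence the unrooted tree underlying $T^*$ determines $T$, and all its automorphisms fix the root. Since $\mu(T^*)\ge\mu(T)$, we conclude that
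\begin{equation}\label{eq:lower}
C^\mu(z)\ge z^{2|R|+1}V^\mu(z).
\end{equation}

Let $t\to0$ through values favourable to $i$. We have $X_{i,k+1}=zV$, so \eqref{eq:upper}, \eqref{eq:lower} and Lemmas~\ref{lem:amplify} and~\ref{lem:typical} give
\begin{equation}\label{eq:final}
C^\nu(z)=o\big(C^\mu(z)\big).
\end{equation}
If $c_n^\nu\ge\epsilon c_n^\mu$ held for some $\epsilon>0$ and all large $n$, we would have $C^\nu\ge\epsilon C^\mu-O(1)$. This contradicts \eqref{eq:final}, because $C^\mu\to\infty$. Therefore $\liminf c_n^\nu/c_n^\mu=0$.

For each $r\geq3$ we can thus choose $n_r$, increasing with $r$, at which this ratio is at most $1/r$. Both properties in question become stronger as $r$ grows, so $(n_r)$ is the required sequence for the given $i$.
\end{proof}

\section{Disconnected graphs}\label{sec:disc}

Conjecture~\ref{conj} is formulated for connected graphs, but the same class also fails to converge when this condition is dropped.

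\begin{corollary}\label{cor:disc}
Let $S$ be the set constructed above. The conclusion of Theorem~\ref{thm:main} holds for the uniformly random unlabelled $n$-vertex graph with no minor in $S$, rooted at a uniformly random vertex.
\end{corollary}

\begin{proof}
We keep the notation of the previous proof and count vertices. The graphs in question are the multisets of trees in $\T_k$. If $G(z)$ is their generating function, then the series that replace $C^\mu$ and $C^\nu$ are
$$G(z)\sum_{j\ge1}C^\mu(z^j)\qquad\text{and}\qquad G(z)\sum_{j\ge1}C^\nu(z^j)\le G(z)\Big(C^\nu(z)+\frac{C^\mu(z^2)}{1-z}\Big).$$
Splitting the series $C^\mu(z^2)$ at $n=t^{-2}$ and using $c^\mu_n\le n2^{n^2}$, we obtain
$$C^\mu(z^2)\le e^{O(t^{-4})}+e^{-1/t}C^\mu(z).$$
By \eqref{eq:growth} and \eqref{eq:lower}, $C^\mu(z)$ is at least a constant multiple of $\exp(e^{1/(2t^2)})$. Hence $C^\mu(z^2)/(1-z)=o(C^\mu(z))$. The analogue of \eqref{eq:final} follows, and the proof ends as before.
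\end{proof}

\section{Extension to all minor-closed classes of subexponential growth}\label{sec:ext}

The parameter $k$ was arbitrary, and the classes $\T_k$ grow rapidly with it. We can therefore add another class without affecting the typical graph. The device of making a given class negligible by adjoining a more numerous tree-like family was used in \cite{GWsub} to construct subcritical classes.

\begin{theorem}\label{thm:general}
Let $\M$ be a minor-closed class with at most $e^{o(n)}$ unlabelled graphs on $n$ vertices. There is a finite set $S$ of connected graphs such that no member of $\M$ has a minor in $S$, and such that the conclusion of Theorem~\ref{thm:main} holds for $S$.
\end{theorem}

\begin{proof}
A \emph{comb} is a path with a leaf attached at each vertex, and a \emph{fan} is a path together with a vertex adjacent to all of it. The minors of combs include all caterpillars. The minors of fans include all graphs formed by a path and one further vertex with an arbitrary neighbourhood. Both families grow exponentially, so $\M$ excludes some comb and some fan. Bernardi, Noy and Welsh \cite[Lemma 13]{BNW} showed that there is then a constant $D$ such that every path in a member of $\M$ contains at most $D$ vertices of degree greater than two.

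As in \cite{BNW}, take a depth-first search tree of a connected graph in $\M$. Keep its root, its leaves and the vertices of degree greater than two in the graph, and suppress all other vertices. The result is a rooted tree of height at most $D+1$. Label each of its non-root vertices with the length of the path leading to its parent, and with the set of ancestors to which it is joined by non-tree edges. This labelled tree determines the graph. Hence the generating function $M(z)$ of the connected graphs in $\M$ is bounded coefficientwise by $z\Exp(U_{D+1})$, where
$$U_0=0,\qquad U_{j+1}(z)=\frac{2^{D+1}z}{1-z}\Exp(U_j)(z).$$
Write $\exp_l$ for the $l$-fold iterate of the exponential function. By \eqref{eq:easy} we have $\Exp(U_j)(z)\le\exp(U_j(z)/(1-z))$. Induction on $j$ and the second inequality in \eqref{eq:easy} now show that $M^\bullet(z)\le\exp_l(1/t)$ for some fixed $l$ and all small $t$. In view of \eqref{eq:growth}, we can choose $k$ so large that $M^\bullet(z)=o(X_{i,k+1}(z))$ for both $i$.

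Consider the graphs each of whose components lies in $\T_k$ or in $\M$. This class contains $\M$, and it is closed under minors and under disjoint unions. Its excluded minors are therefore connected, and they form a finite set $S$ by the graph minor theorem \cite{RS}. In the proof of Theorem~\ref{thm:main}, the bound \eqref{eq:lower} remains valid, while \eqref{eq:upper} acquires the additional term $M^\bullet(z)$. This term is negligible by the choice of $k$, so \eqref{eq:final} still holds.
\end{proof}

The oscillation in Lemma~\ref{lem:osc} takes place at $z=1$, so our method applies only to classes of subexponential growth. We do not know whether an unlabelled minor-closed class of exponential growth can fail to have a local limit, nor whether Conjecture~\ref{conj} holds for labelled graphs.

\end{document}
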